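# Wrapped Fukaya Categories of Liouville Fibrations and Mirror Symmetry for Toric Fibrations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $E\to M$ be a bundle of Liouville sectors with Weinstein fiber over a closed real analytic manifold, and let $\Lambda\subset T^*M$ be a subanalytic conic isotropic set. We prove that the partially wrapped Fukaya category of the induced fibration over $(T^*M,\Lambda)$ is the category of sheaves on $M$ microsupported in $\Lambda$, with coefficients in the local system of Fukaya categories of the fibers. The bundle need not be flat, and its monodromy need not respect a Weinstein structure. This is a family version of the comparison theorem of Ganatra–Pardon–Shende. For the skeleton of a fan, it proves the fiber-base duality for mirrors of toric fibrations proposed by Hu–Suh.

## 1. Introduction

### 1.1. Mirror symmetry for toric fibrations

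Mirror symmetry for a toric variety $X_\Sigma$ can be proved in two steps. The coherent-constructible correspondence [Ku] identifies coherent sheaves on $X_\Sigma$ with sheaves on a real torus $T$, microsupported in a skeleton $\Lambda_\Sigma$. The theorem of Ganatra–Pardon–Shende [GPS3] identifies those sheaves with a partially wrapped Fukaya category of $T^*T$.

Hu and Suh carried out the first step in families. A fan $\Sigma$ and line bundles $\mathcal E=(\mathcal L_1,\dots,\mathcal L_n)$ on a variety $S$ define a principal toric fibration $\mathcal X_{\Sigma,\mathcal E}\to S$. They also define a local system of categories $\Phi(\mathcal E)$ on $T$, with stalk $\operatorname{IndCoh}S$ and monodromies $-\otimes\mathcal L_i^\vee$.

**Theorem 1.1** ([HS]). *Over an algebraically closed field of characteristic zero,*
$$\operatorname{IndCoh}\mathcal X_{\Sigma,\mathcal E}\simeq\Gamma\big(T,\operatorname{Sh}_{\Lambda_\Sigma}\otimes\,\Phi(\mathcal E)\big).$$

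In [HS, §1.4] they propose that the right side is the Fukaya category of a symplectic fibration whose base is mirror to $X_\Sigma$ and whose fiber is mirror to $S$. Mirror symmetry would then exchange fiber and base.

### 1.2. Microlocal Morse theory in the relative case

We carry out the second step in families, over any closed base manifold. A Liouville bundle $E\to M$ with fiber $F$ gives a Liouville sector $\mathbf E\to T^*M$, a stop $\mathfrak f_\Lambda$ for each conic set $\Lambda$, and a local system $\Phi_E$ of categories on $M$. These are defined in Section 3. We write $\operatorname{Mod}\mathcal W=\operatorname{Ind}\operatorname{Perf}(\mathcal W^{op})$. The stalk of $\Phi_E$ is $\operatorname{Mod}\mathcal W(F)$.

**Theorem A.** *Let $M$ be a closed real analytic manifold, and let $E\to M$ be a Liouville bundle whose fiber is a Weinstein sector. For every closed conic subanalytic isotropic $\Lambda\subset T^*M$ containing the zero section,*
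$$\operatorname{Mod}\mathcal W(\mathbf E,\mathfrak f_\Lambda)\simeq\Gamma\big(M,\operatorname{Sh}_\Lambda\otimes\,\Phi_E\big).$$

**Theorem B.** *In the setting of Theorem 1.1, let $E\to T$ be such a bundle with $\Phi_E\simeq\Phi(\mathcal E)$. Then for every fan $\Sigma$, not necessarily smooth or complete,*
$$\operatorname{Perf}\mathcal W(\mathbf E,\mathfrak f_{\Lambda_\Sigma})^{op}\simeq\operatorname{Coh}\mathcal X_{\Sigma,\mathcal E}.$$
*The same holds for the stacky fans of [HS].*

As in the proposal of [HS], a mirror of $S$ with the appropriate monodromy is an input to Theorem B. We do not construct it, and we do not treat singular fibers.

### 1.3. Earlier work

When $F$ is a point, Theorem A is the theorem of [GPS3]. We use that theorem and follow its strategy: first stop along the conormal of a triangulation, then remove stops. For trivial bundles, Theorem A follows from the Künneth theorem of [GPS2]. The stabilization in Section 5.2 adapts the proof of generation given there.

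The closest result for nontrivial bundles is due to Kartal [Ka]. He proved a twisted Künneth formula for a flat bundle over a punctured torus, with one compactly supported monodromy, and suggested an extension to other flat bundles. Oh–Tanaka [OT] constructed local systems of Fukaya categories for Liouville bundles. The prediction for $\mathbb P^1$-bundles is due to Harder–Katzarkov [HK], and monodromies mirror to line bundles on toric varieties were studied by Hanlon [Ha].

Two difficulties arise in general. First, the cores of the fibers can vary wildly, so $\mathfrak f_\Lambda$ need not be mostly Legendrian. We show that its complement, as a contact manifold, is independent of the fiberwise Liouville forms. This lets us straighten the bundle over one simplex at a time. Second, local Künneth equivalences do not come with coherent gluing data. We show that for a triangulation all the local categories are full subcategories of the global one, and we extract the gluing data from their adjoint functors.

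### 1.4. Outline of the paper

Section 2 collects the Floer theory we use. Section 3 defines Liouville fibrations and proves independence of the fiberwise forms. Section 4 treats the local case. Section 5 glues the local results and proves Theorem A. Section 6 returns to toric fibrations.

## 2. Notations and generalities

### 2.1. Categories

We work over a field $k$. Large categories are presentable, stable and $k$-linear, and $\otimes$ is their tensor product. An $A_\infty$-functor induces a functor on $\operatorname{Mod}$ whose right adjoint preserves colimits. A *localization* is a functor with fully faithful right adjoint. We write $\operatorname{Sh}_\Lambda$ for the sheaf of categories on $M$ formed by sheaves microsupported in $\Lambda$.

### 2.2. Wrapped Fukaya categories

We use the definitions of [GPS1, GPS2]. The Liouville field is $Z$, and Hamiltonian fields are normalized so that $\lambda(X_H)=ZH$.

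Let $O$ be a $Z$-invariant open subset of the interior of a sector $X$, and let $V\subset\partial_\infty O$ be open. We write $\mathcal W(O,V)$ for the category of Lagrangians in $O$ with boundary in $V$, wrapped inside $V$. It is a full subcategory of the category of $X$ stopped at the complement of $V$. Enlarging $O$ or $V$ gives pushforward functors.

We use the following results.

**(F1) Cofinality** [GPS1, Lemma 3.29]. A positive isotopy $\{\ell_t\}_{t\ge0}$ of compact Legendrians in $V$ is a cofinal wrapping if $\alpha(\partial_t\ell_t)\geq1$ for some contact form $\alpha$ on $V$.

**(F2) Deformation** [GPS2, Theorem 1.4]. A family of stops $\mathfrak f_s$ whose complements form a trivial family of contact manifolds gives a natural equivalence $\mathcal W(X,\mathfrak f_0)\simeq\mathcal W(X,\mathfrak f_1)$. It commutes with pushforward between such families. It sends $L_0$ to $L_1$ for any isotopy with $L_s$ disjoint from $\mathfrak f_s$.

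**(F3) Künneth** [GPS2, Theorem 1.5]. For stopped Liouville manifolds there is a fully faithful bilinear functor
$$\mathcal W(X_1,\mathfrak f_1)\otimes\mathcal W(X_2,\mathfrak f_2)\to\mathcal W\big((X_1,\mathfrak f_1)\times(X_2,\mathfrak f_2)\big).$$
The relative core of the target is the product of the relative cores. The functor sends $(L,K)$ to a small cylindrical perturbation of the product, still written $L\times K$. On cohomology it is the colimit of the unwrapped Künneth maps, so there it commutes with pushforward.

**(F4) Stop removal** [GPS2, Theorem 1.20]. If $\mathfrak f\setminus\mathfrak f'$ is mostly Legendrian in the complement of $\mathfrak f'$, then $\mathcal W(X,\mathfrak f')$ is the quotient of $\mathcal W(X,\mathfrak f)$ by the linking disks of $\mathfrak f\setminus\mathfrak f'$. There is no condition on the closed set $\mathfrak f'$.

**(F5) Generation** [GPS2, Theorem 1.13, Corollary 1.18 and their proofs]. If $Q$ is a compact manifold with boundary and $F$ is a Weinstein sector, products of cotangent fibers with cocores generate $\mathcal W(T^*Q\times F)$. At a smooth point of a product stop, the linking disk is the product of the corresponding linking disks or cocores of the factors.

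Fix a smooth convex function $\chi\geq0$ on $[0,\infty)$ that vanishes exactly on $[0,1]$ and equals $t-2$ for $t\geq3$. Then $0\le\chi'\le1$ and $t\chi'(t)\geq\chi(t)$.

**Lemma 2.1.** *Let $(O_i,V_i)$, $i=1,2$, be pairs as above in Liouville manifolds $X_i$. Let $V_1\star V_2$ be the set of trajectories in $O_1\times O_2$ whose $i$-th component escapes through $V_i$ for some $i$. Then the Künneth functor gives a fully faithful functor*
$$\mathcal W(O_1,V_1)\otimes\mathcal W(O_2,V_2)\to\mathcal W(O_1\times O_2,V_1\star V_2).$$

*Proof.* Choose a smooth nonnegative contact Hamiltonian on $\partial_\infty X_i$ that is positive exactly on $V_i$. Let $r_i$ be the associated function of degree one on $X_i$, extended by zero over the core. Put $H=\chi(r_1)+\chi(r_2)$.

Since $ZH\geq H$, the level $\{H=1\}$ is a contact model for the complement of the product stop, and $\lambda(X_H)\geq1$ on it. The flow of $H$ is complete and preserves $O_1\times O_2$. By (F1), it wraps any object of $\mathcal W(O_1\times O_2,V_1\star V_2)$ cofinally, both in $V_1\star V_2$ and in the whole complement of the product stop. This category is therefore a full subcategory of the target of (F3). It contains the products in question. ∎

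A sector whose Liouville field is everywhere tangent to its boundary is $Z$-invariant in its convex completion. So the lemma also applies to such sectors.

### 2.3. Cotangent bundles

Call $\Lambda\subset T^*M$ a *skeleton* if it is closed, conic, subanalytic and isotropic, and contains the zero section. The zero section itself is written $0$.

For a triangulation $\mathcal S$, write $s\le t$ if $s$ is a face of $t$, and let $U_s$ be the open star of $s$. Every skeleton lies in $N^*\mathcal S$ for some arbitrarily fine subanalytic Whitney triangulation $\mathcal S$ [GPS3, §2].

**Theorem 2.2** ([GPS3, Theorem 1.1 and §5]).

1. *For open $U\subset M$ there is an equivalence $\operatorname{Mod}\mathcal W(T^*U,\Lambda)\simeq\operatorname{Sh}_\Lambda(U)$, compatible with open inclusions. Cotangent fibers corepresent stalks, and linking disks corepresent microstalks.*
2. *For $\Lambda=N^*\mathcal S$, each star $U_t$ is exhausted by a smooth expanding family of compact domains $U_t^a$, $a\geq0$. Their conormals form a positive isotopy that avoids the stop and converges into it. Rounding the union of $U_t^0$ with its conormal gives a Lagrangian $L_t$ over $U_t$, which corresponds to $k_{U_t}$.*

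If $U$ is an open union of simplices, then $\operatorname{Sh}_{N^*\mathcal S}(U)$ is the category of representations of the poset of simplices in $U$. The sheaves $k_{U_t}$ corepresent evaluation at $t$, and they generate.

## 3. Liouville fibrations

### 3.1. The total space

Let $(F,\lambda_F)$ be a Weinstein sector. After the usual deformation, its Liouville field is tangent to $\partial F$, and its core $\mathfrak c_F$ is mostly Lagrangian with properly embedded cocores.

**Definition 3.1.** A *Liouville bundle* is a smooth bundle $E\to M$ with fiber $F$ whose transition maps satisfy $\varphi_q^*\lambda_F=\lambda_F+df_q$. Here $f_q$ is compactly supported, locally uniformly in $q$. We fix grading and orientation data on the vertical tangent bundle.

A fiberwise one-form is *admissible* if in each chart it equals $\lambda_F+dg_q$, with $g_q$ satisfying the same support condition, and its Liouville field $Z_q$ is tangent to $\partial F$.

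The transition maps may act nontrivially at infinity and on $\partial F$. Admissible forms exist by a partition of unity, and they form a convex set. Call an open set $U\subset M$ *small* if $E$ is trivial near $\overline U$. For small $U$, cutting off $g_q$ gives an admissible form that equals $\lambda_F$ near $\overline U$. We say such a form is *split over $U$*.

Fix an admissible form. Patch the one-forms $\lambda_F+dg$ on the charts, where $d$ is now the total differential, by a partition of unity on $M$. This gives a one-form $\theta$ on $E$. Set
$$\mathbf E=E\times_MT^*M,\qquad\lambda=\theta+p\,dq.$$
Another choice of $\theta$ changes this only by a translation in $p$. The vertical data and the polarization of $T^*M$ give grading and orientation data on $\mathbf E$.

In a chart,
$$\lambda=\lambda_F+dg+P\,dq,\qquad P=p+B(q,y),$$
where $y\in F$. The function $B$ is a combination of Hamiltonians generating the transition maps. It is therefore linear at infinity in $y$ and constant along the characteristics of $\partial F$. In particular, $q$ and $p$ are constant along the characteristics of $\partial\mathbf E$.

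The Liouville flow is given by $\dot q=0$, $\dot y=Z_q$, $\dot P=P+\partial_qg$. Globally, for $(e,p)\in\mathbf E$,
$$\dot e=Z_q(e),\qquad\dot p=p+b(e),\tag{3.1}$$
where $b=B-Z_qB+\partial_qg$ has compact support in $E$. So $\mathbf E$ is cylindrical at infinity, $Z$ is tangent to $\partial\mathbf E$, and
$$p(t)=e^tp_\infty+O(1),\qquad p_\infty=p+\int_0^\infty e^{-t}\,b(e(t))\,dt.\tag{3.2}$$

**Definition 3.2.** For a closed conic set $\Lambda\supset0$, let $\mathfrak c_\Lambda\subset\mathbf E$ be the set of $(e,p)$ such that $e$ lies in the core of its fiber and $p_\infty\in\Lambda$. The stop $\mathfrak f_\Lambda$ is its boundary at infinity, in the interior of $\partial_\infty\mathbf E$.

For open $U\subset M$, let $\mathbf E_U$ be the part of the interior of $\mathbf E$ over $U$. Put
$$\mathcal W_\Lambda(U)=\mathcal W(\mathbf E_U,\partial_\infty\mathbf E_U\setminus\mathfrak f_\Lambda),\qquad\mathcal A_\Lambda(U)=\operatorname{Mod}\mathcal W_\Lambda(U).$$

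Where the form is split, $\mathfrak c_\Lambda=\Lambda\times\mathfrak c_F$. Also $\mathcal W_\Lambda(M)=\mathcal W(\mathbf E,\mathfrak f_\Lambda)$. Enlarging $U$ or shrinking $\Lambda$ gives pushforward functors.

### 3.2. Independence of the fiberwise form

Two admissible forms differ by the vertical differential of a compactly supported function $g:E\to\mathbb R$, which is constant along boundary characteristics. They are joined by the forms $\lambda^s=\lambda+s\,dg$ on $\mathbf E$. Write $Z^s$, $\phi^s_t$ and $b_s$ for the associated Liouville field, its flow, and the term in (3.1).

**Lemma 3.3.** *There is a Hamiltonian isotopy $\Psi_s$ preserving $\partial\mathbf E$ such that $\Psi_s^*\lambda^s-\lambda$ has a compactly supported primitive. Moreover, $\mathbf E$ is a Liouville sector.*

*Proof.* Take $R>2\sup|b_s|$. Let $\tau$ be a function of $|p|/R$ that equals $0$ for $|p|\le R$ and $1$ for $|p|\geq2R$. Put
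$$G_s=-\int_0^\infty e^t\,(\tau g)\circ\phi^s_{-t}\,dt.$$
By (3.1), backward trajectories enter $\{|p|<R\}$ and stay there. So the integral is locally over a finite interval, and $G_s$ is smooth. It is constant along boundary characteristics, so $X_{G_s}$ is tangent to $\partial\mathbf E$.

Integration by parts gives $Z^sG_s-G_s=-\tau g$. Hence
$$\partial_s\lambda^s+\mathcal L_{X_{G_s}}\lambda^s=d\big((1-\tau)g\big),$$
and $(1-\tau)g$ has compact support. Outside a compact set, $\partial_s+X_{G_s}$ thus commutes with the Liouville flows and descends to the compact boundaries at infinity. Its flow $\Psi_s$ is therefore complete, and it has the required property.

A trajectory spends a time bounded independently of $R$ in $\{R\le|p|\le2R\}$. Differentiating the integral gives $\partial_pG_s=O(1/R)$. So $\Psi_s$ moves $q$ arbitrarily little when $R$ is large.

Now take the second form to be split near a given point of $M$. The product $T^*M\times F$ is a sector [GPS1, Lemma 2.21]. Pulling back its defining function by $\Psi_1$ gives a defining function on $\partial\mathbf E$ over a neighborhood of that point. Since $q$ is constant along $Z$ and along characteristics, these functions patch by a partition of unity on $M$. ∎

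**Proposition 3.4.** *The categories $\mathcal W_\Lambda(U)$ for two admissible forms are equivalent. The equivalences commute with pushforward and carry objects along isotopies.*

*Proof.* Choose $\rho\geq0$ on $T^*M$ that is homogeneous of degree one, smooth off the zero section, and positive exactly on $T^*U\setminus\Lambda$. Choose a proper smooth function $r\geq0$ on $E$ with $Z^sr=r$ where $r\geq1$, and with $r<1$ on the support of $g$. Put
$$H=\chi(\rho)+\chi(r).$$
By (3.1), $Z^sH\geq H-C$ for a constant $C$.

Fix $R\gg C$ and let $Y=\{H=R\}$. Every backward trajectory eventually has $H<R$. A trajectory meets $Y$ at most once, and meets it exactly when $H$ is unbounded along it. By (3.2), a trajectory over $U$ does so exactly when it is not in $\mathfrak c_\Lambda$. Thus for every $s$ the contact manifold in which we wrap is
$$\big(Y\cap\mathbf E_U,\ \alpha_s\big),\qquad\alpha_s=(\lambda+s\,dg)|_Y.$$

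Consider the vector field on $Y$
$$\xi_s=-\frac{g}{Z^sH}\,X_H.$$
It satisfies $\alpha_s(\xi_s)=-g$ and $\iota_{\xi_s}d\alpha_s=0$. Hence $\partial_s\alpha_s+\mathcal L_{\xi_s}\alpha_s=0$.

On the support of $g$ we have $H=\chi(\rho)$. This has three consequences:

* $\xi_s$ is tangent to the boundary;
* $\xi_s$ vanishes over $M\setminus U$;
* the $E$-component of $\xi_s$ is bounded and supported over a compact subset of $E$, and its $p$-component is $O(1+|p|)$.

So the flow of $\xi_s$ is complete and preserves $Y\cap\mathbf E_U$. It trivializes the family of contact manifolds.

Lemma 3.3 identifies the ambient sectors, so (F2) applies. If $L$ lies in $\mathbf E_U$, the flow of $\xi_s$ moves its boundary over $U$. Isotopy extension then moves $L$ inside $\mathbf E_U$. The equivalence therefore restricts to the categories $\mathcal W_\Lambda(U)$. ∎

From now on, in proving a statement about pushforward functors, we may choose the form to be split over any one small open set.

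## 4. The local case

### 4.1. Small open sets

Write $\mathcal C=\operatorname{Mod}\mathcal W(F)$.

**Proposition 4.1.** *Let $\Lambda'\subset\Lambda$ be skeleta, and let the form be split over $U$. The Künneth functor gives an equivalence*
$$\operatorname{Sh}_\Lambda(U)\otimes\mathcal C\simeq\mathcal A_\Lambda(U).$$
*The functor $\mathcal A_\Lambda(U)\to\mathcal A_{\Lambda'}(U)$ is a localization, and the image of its right adjoint is $\operatorname{Sh}_{\Lambda'}(U)\otimes\mathcal C$.*

*Proof.* Exhaust $U$ by compact smooth domains $Q$. Then $\mathcal W_\Lambda(U)$ is the colimit of the categories of the stopped subsectors $T^*Q\times F$. So it is the same whether computed in $\mathbf E$ or in $T^*M\times F$. Lemma 2.1 and Theorem 2.2 give full faithfulness.

By (F5), products generate $\mathcal W_0(U)$. The stop of $\Lambda\times\mathfrak c_F$ is mostly Legendrian, and its linking disks are products too. By (F4), products generate $\mathcal W_\Lambda(U)$.

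By (F4) and (F5) again, passing to $\Lambda'$ is the quotient by the objects $D\times K$. Here $D$ is a linking disk of $\Lambda\setminus\Lambda'$ and $K$ is a cocore. The objects $D$ generate the kernel of the localization $\operatorname{Sh}_\Lambda(U)\to\operatorname{Sh}_{\Lambda'}(U)$, and the objects $K$ generate $\mathcal C$. The last claim follows. ∎

### 4.2. The coefficient system

Let $B\subset B'$ be small contractible open sets, and take a form split over $B'$. Both $\mathcal A_0(B)$ and $\mathcal A_0(B')$ are generated by the objects $T_q^*M\times K$ with $q\in B$. In both categories the morphisms between these objects are $HW(K,K')$, compatibly with pushforward by (F3). So $\mathcal A_0(B)\to\mathcal A_0(B')$ is an equivalence.

Small contractible open sets form a basis, and their poset has the homotopy type of $M$.

**Definition 4.2.** The *coefficient system* $\Phi_E$ is the local system of categories on $M$ given by $B\mapsto\mathcal A_0(B)$. Its stalk is $\mathcal C$.

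### 4.3. Stars

Fix a subanalytic Whitney triangulation $\mathcal S$, and write $\mathcal A(U)=\mathcal A_{N^*\mathcal S}(U)$.

**Proposition 4.3.** *If $U$ is a small open union of simplices, then $\mathcal A(U)\to\mathcal A(M)$ is fully faithful. The images for two disjoint such sets are mutually orthogonal.*

*Proof.* Take the form split over $U$. By Proposition 4.1, the objects $L_t\times K$ with $t\subset U$ generate $\mathcal A(U)$. We will construct a wrapping of $L_t\times K$ that stays over $U_t$ and is cofinal both over $U$ and over $M$. Floer cohomology with a Lagrangian over $U$ is then computed by the same colimit in the two categories. Floer cohomology with a Lagrangian over $M\setminus U$ vanishes. This will prove both claims.

*Step 1: a trapping region in the base.* The hypersurfaces $\partial U_t^a$ of Theorem 2.2 give coordinates $(a,z)$ on the end of $U_t$. Extend them slightly to negative $a$. For a positive bounded function $h$ and a small $\delta>0$, let
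$$W=\{a\geq-\delta,\ p_a>0,\ |p_z|\le h(a)\,p_a\}.$$
The flow of the Hamiltonian $h(a)p_a$ conserves both $p_z$ and $h(a)p_a$. So it is forward complete on $W$ and preserves $W$.

If $h$ decays fast enough, $W$ approaches the conormals of $\partial U_t^a$ as fast as we like. We may thus assume that $W$ avoids $N^*\mathcal S$ and is closed in its complement. We may also assume that the length of $h\,\partial_a$ tends to zero. Then there is a continuous function $\rho$ of degree one on $T^*M$ that vanishes on $N^*\mathcal S$, is smooth and positive elsewhere, and equals $h(a)p_a$ near $W$.

*Step 2: wrapping the product.* Let $r$ be a function of degree one on $F$, as in Lemma 2.1, whose contact Hamiltonian is positive exactly on the interior of $\partial_\infty F$.

Cylindrize $L_t\times K$ over $U_t$ so that it avoids the product stop formed from $S^*M\setminus\operatorname{int}W$. Then every point of its boundary with $r=0$ has base covector in $\operatorname{int}W$. On the compact remainder of its boundary, $\rho/r$ is bounded. Multiplying $r$ by a constant, we arrange $\rho\le r/3$ there.

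Now use $H=\chi(\rho)+\chi(r)$ and the contact model $\{H=1\}$, on which $r\le3$. Each point of our Legendrian either has its base covector in $W$, or has $\rho\le1$. In the first case the flow of $H$ keeps the covector in $W$. In the second case the covector does not move. The $F$-component stays in the interior of $F$. So the flow of the Legendrian exists for all positive times and remains over $U_t$.

*Step 3: cofinality.* We have $\lambda(X_H)\geq1$. The form is split near $\overline{U_t}$, so a partition of unity extends the contact form of $\{H=1\}$ from the part over $\overline{U_t}$ to the whole complement of the stop in $\partial_\infty\mathbf E_M$. Now (F1) applies both over $U$ and over $M$. ∎

## 5. Descent

Let $\mathfrak U$ be any cover of $M$ by small open sets.

### 5.1. Removing stops

**Proposition 5.1.** *For skeleta $\Lambda'\subset\Lambda$, the functor $\mathcal A_\Lambda(M)\to\mathcal A_{\Lambda'}(M)$ is a localization. Its kernel is generated by the images of the kernels of $\mathcal A_\Lambda(U)\to\mathcal A_{\Lambda'}(U)$, for $U\in\mathfrak U$.*

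*Proof.* Choose a subanalytic triangulation with each closed simplex inside a member of $\mathfrak U$. Order the simplices by increasing dimension, and let $M_j$ be the closed union of the first $j$ of them. The skeleta
$$\Lambda_j=\Lambda'\cup\Lambda|_{M_j}$$
interpolate between $\Lambda'$ and $\Lambda$.

Fix $j$. Choose $U\in\mathfrak U$ containing the $j$-th simplex, and a form split over $U$. For this form,
$$\mathfrak c_{\Lambda_j}\setminus\mathfrak c_{\Lambda_{j-1}}=(\Lambda_j\setminus\Lambda_{j-1})\times\mathfrak c_F,$$
which is mostly Legendrian at infinity. By (F4), the functor $\mathcal A_{\Lambda_j}(M)\to\mathcal A_{\Lambda_{j-1}}(M)$ is a localization. Its kernel is generated by linking disks. These come from $\mathcal A_{\Lambda_j}(U)$ and vanish in $\mathcal A_{\Lambda'}(U)$.

By Proposition 4.1, these objects lift to $\mathcal A_\Lambda(U)$, and the lifts lie in the local kernel. By Proposition 3.4, the same conclusions hold for the original form. Composing over all $j$ proves the proposition. ∎

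### 5.2. Generation

**Proposition 5.2.** *For every skeleton $\Lambda$, the images of $\mathcal A_\Lambda(U)$, $U\in\mathfrak U$, generate $\mathcal A_\Lambda(M)$.*

*Proof.* Pull $E$ back to $M\times S^1$. The new total space is $\mathbf E\times T^*S^1$, and the sets $U\times S^1$ are small. Let $\Xi\subset T^*S^1$ be the union of the zero section and one cotangent ray, and let $D$ be the linking disk of the ray. It is nonzero, because it corepresents a nonzero microstalk functor. It becomes zero when the ray is removed.

Let $L\in\mathcal W_\Lambda(M)$. By Lemma 2.1, $L\times D$ lies in the kernel of
$$\mathcal A_{\Lambda\times\Xi}(M\times S^1)\to\mathcal A_{\Lambda\times0}(M\times S^1).$$
By Proposition 5.1, it is generated under colimits by objects lying over the sets $U\times S^1$.

The category $\mathcal A_{\Lambda\times\Xi}(U\times S^1)$ is generated by products $N\times D'$, with $N\in\mathcal W_\Lambda(U)$ and $D'\in\mathcal W(T^*S^1,\Xi)$. For a form split over $U$, this follows from (F4) and (F5), as in Proposition 4.1. For the original form, carry $N$ along the deformation of Proposition 3.4.

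Let $\kappa$ be the right adjoint of $-\times D$. It preserves colimits, and Lemma 2.1 gives
$$\kappa(N\times D')\simeq N\otimes_k\operatorname{Hom}(D,D').$$
So $\kappa(L\times D)=L\otimes_k\operatorname{End}(D)$ is generated by objects over members of $\mathfrak U$. It contains $L$ as a summand. ∎

### 5.3. The conormal of a triangulation

Choose $\mathcal S$ so fine that $U_s\cup U_t$ is small whenever the two stars meet. Put
$$\mathcal A=\mathcal A(M),\qquad\mathcal A_s=\mathcal A(U_s),\qquad\Phi_s=\mathcal A_0(U_s).$$
By Proposition 4.3, the pushforwards $i_s:\mathcal A_s\to\mathcal A$ are fully faithful.

Pass to right adjoints in the diagram of pushforward functors. We obtain:

* functors $s\mapsto\mathcal A_s$ and $s\mapsto\Phi_s$ on the poset $\mathcal S$;
* compatible restrictions $i_s^R:\mathcal A\to\mathcal A_s$;
* a natural transformation $c_s:\Phi_s\to\mathcal A_s$.

The functor $s\mapsto\Phi_s$ is the local system $\Phi_E$. Let $\operatorname{Sect}(\mathcal S,\Phi)$ be the category of all sections of its cocartesian fibration. Gluing the poset description of constructible sheaves over the stars gives
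$$\operatorname{Sect}(\mathcal S,\Phi)\simeq\Gamma\big(M,\operatorname{Sh}_{N^*\mathcal S}\otimes\,\Phi_E\big).$$

By Proposition 4.1,
$$\mathcal A_s\simeq\operatorname{Fun}(\mathcal S_{\geq s},\mathcal C),\tag{5.1}$$
and $c_s$ is the inclusion of the constant diagrams. For any form split over $U_s$, the image of $c_s$ is therefore generated by the objects $L_s\times K$. The functor $c_s$ has a right adjoint $\gamma_s$, namely evaluation at the initial element $s$, and $\gamma_s$ preserves colimits.

The $\gamma_s$ assemble into a right adjoint relative to $\mathcal S$, by the dual of [Lu, Proposition 7.3.2.6]. We get a $k$-linear functor
$$\Theta:\mathcal A\to\operatorname{Sect}(\mathcal S,\Phi),\qquad\Theta(A)_s=\gamma_s\,i_s^RA.$$
Its definition involves no choice of Künneth functor.

**Proposition 5.3.** *The functor $\Theta$ is an equivalence.*

*Proof.* We first claim that
$$\operatorname{Hom}(i_tc_ty,\ i_sc_sx)=0\quad\text{unless }s\le t.\tag{5.2}$$
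If the stars are disjoint, this is Proposition 4.3. Otherwise choose a form split over $U_s\cup U_t$. By Proposition 4.3, we may compute in $\mathcal A(U_s\cup U_t)$. By Proposition 4.1, the claim reduces to $\operatorname{Hom}(k_{U_t},k_{U_s})=0$. This holds because the stalk of $k_{U_s}$ at $t$ vanishes.

The functor $\Theta$ preserves limits and colimits, since each $\gamma_si_s^R$ does. Each $\mathcal A_s$ is generated by the images of $c_t$ for $t\geq s$. By Proposition 5.2, the objects $i_sc_sx$ therefore generate $\mathcal A$. So $\Theta$ is conservative.

Let $\Theta^L$ be the left adjoint of $\Theta$. For $x\in\Phi_s$, let $P_sx$ be the section freely generated by $x$. Its value at $t$ is the transport of $x$ if $t\geq s$, and zero otherwise. By adjunction, $\Theta^LP_sx=i_sc_sx$.

Since $i_s$ and all the $c_t$ are fully faithful, $\Theta(i_sc_sx)$ is the constant section with value $x$ on $\mathcal S_{\geq s}$. It vanishes elsewhere by (5.2). So the unit $P_sx\to\Theta\Theta^LP_sx$ is an isomorphism.

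The sections $P_sx$ generate, so $\Theta^L$ is fully faithful. Its right adjoint is conservative, so it is an equivalence. ∎

### 5.4. Proof of Theorem A

Choose $\mathcal S$ as above with $\Lambda\subset N^*\mathcal S$. By Proposition 5.1, $\mathcal A_\Lambda(M)$ is the full subcategory of $\mathcal A$ that is right orthogonal to the local kernels over the stars. By Proposition 4.1, it consists of the objects $A$ such that, under (5.1),
$$i_s^RA\in\operatorname{Sh}_\Lambda(U_s)\otimes\mathcal C\quad\text{for every }s.$$

For $t\geq s$, the full subcategory $\mathcal A_t\subset\mathcal A_s$ is generated by the objects $L_u\times K$ with $u\geq t$. Under (5.1), it is the category of left Kan extensions from $\mathcal S_{\geq t}$. The right adjoint of its inclusion is restriction of diagrams, and $\Phi_t\subset\mathcal A_t$ consists of the constant ones.

Hence (5.1) trivializes $\Phi_E$ over $U_s$, and in this trivialization $\Theta(A)|_{U_s}$ is the diagram $i_s^RA$. The condition above thus says that $\Theta(A)$ lies in $\operatorname{Sh}_\Lambda\otimes\,\Phi_E$ over every star. Proposition 5.3 restricts to
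$$\mathcal A_\Lambda(M)\simeq\Gamma\big(M,\operatorname{Sh}_\Lambda\otimes\,\Phi_E\big).\qquad∎$$

## 6. Toric fibrations

### 6.1. Proof of Theorem B

The set $\Lambda_\Sigma$ is a finite union of products of translated subtori with cones conormal to them. So it is a skeleton in the sense of Section 2.3, also in the stacky case. Theorems A and 1.1 give
$$\operatorname{Mod}\mathcal W(\mathbf E,\mathfrak f_{\Lambda_\Sigma})\simeq\Gamma\big(T,\operatorname{Sh}_{\Lambda_\Sigma}\otimes\,\Phi(\mathcal E)\big)\simeq\operatorname{IndCoh}\mathcal X_{\Sigma,\mathcal E}.$$
Now take compact objects. ∎

The same sector $\mathbf E$ serves for all fans, and only the stop changes.

### 6.2. The hypothesis on the monodromy

Theorem B asks for an equivalence of local systems. The next proposition compares this with a condition on individual loops.

**Proposition 6.1.** *Let $S$ be smooth, projective and connected. Suppose $\mathcal C\simeq\operatorname{IndCoh}S$, and that the $i$-th monodromy of $\Phi_E$ is isomorphic to $-\otimes\mathcal L_i^\vee$ for each $i$. Then $\Phi_E$ is a twist of $\Phi(\mathcal E)$ by a class in $H^2(T;k^\times)$. In particular, the two local systems agree when $n=1$.*

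*Proof.* We have $HH^0(S)=k$ and $HH^{<0}(S)=0$. So the identity component of the space of autoequivalences of $\operatorname{IndCoh}S$ is $Bk^\times$, and the group of components acts trivially on $k^\times$. Both local systems lift the same map $T\to B\pi_0\operatorname{Aut}$ to $B\operatorname{Aut}$. The group $H^2(T;k^\times)$ acts transitively on such lifts. ∎

### 6.3. Quiver description for $\mathbb P^1$-bundles

Let $\Sigma$ be the fan of $\mathbb P^1$. Then $\Lambda_\Sigma\subset T^*S^1$ is the union of the zero section and one cotangent fiber. Let $E\to S^1$ be any Liouville bundle with Weinstein fiber, and let $\varphi$ be the monodromy of $\Phi_E$. Theorem A identifies $\operatorname{Mod}\mathcal W(\mathbf E,\mathfrak f_{\Lambda_\Sigma})$ with the category of diagrams
$$b\longleftarrow a\longrightarrow\varphi(b),\qquad a,b\in\operatorname{Mod}\mathcal W(F).$$

Suppose $F$ is mirror to a smooth connected projective variety $S$, and $\varphi\simeq-\otimes\mathcal L^\vee$. Proposition 6.1 and Theorem B then give
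$$\operatorname{Perf}\mathcal W(\mathbf E,\mathfrak f_{\Lambda_\Sigma})^{op}\simeq\operatorname{Coh}\mathbb P_S(\mathcal O\oplus\mathcal L).$$
This is the Floer-theoretic statement predicted in [HK].

## References

[GPS1] S. Ganatra, J. Pardon, V. Shende, *Covariantly functorial wrapped Floer theory on Liouville sectors*, Publ. Math. IHÉS 131 (2020).

[GPS2] S. Ganatra, J. Pardon, V. Shende, *Sectorial descent for wrapped Fukaya categories*, J. Amer. Math. Soc. 37 (2024).

[GPS3] S. Ganatra, J. Pardon, V. Shende, *Microlocal Morse theory of wrapped Fukaya categories*, Ann. of Math. 199 (2024).

[Ha] A. Hanlon, *Monodromy of monomially admissible Fukaya–Seidel categories mirror to toric varieties*, Adv. Math. 350 (2019).

[HK] A. Harder, L. Katzarkov, *Perverse sheaves of categories and some applications*, Adv. Math. 352 (2019).

[HS] Y. Hu, P. Suh, *Coherent-constructible correspondence for toric fibrations*, arXiv:2304.00832.

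[Ka] Y. B. Kartal, *Distinguishing open symplectic mapping tori via their wrapped Fukaya categories*, arXiv:1907.01156.

[Ku] T. Kuwagaki, *The nonequivariant coherent-constructible correspondence for toric stacks*, Duke Math. J. 169 (2020).

[Lu] J. Lurie, *Higher Algebra*, 2017.

[OT] Y.-G. Oh, H. L. Tanaka, *Continuous and coherent actions on wrapped Fukaya categories*, arXiv:1911.00349.
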